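\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amscd}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{teo}[lem]{Theorem}
\newtheorem{prp}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\newtheorem{oss}[lem]{Remark}
\theoremstyle{remark}
\newtheorem{ntz}[lem]{Notation}

\newcommand{\mK}{\mathbb K}
\newcommand{\mN}{\mathbb N}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\calS}{\mathcal S}
\newcommand{\calP}{\mathcal P}
\newcommand{\calF}{\mathcal F}
\newcommand{\goa}{\mathfrak a}
\newcommand{\got}{\mathfrak t}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ev}{ev}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Quiver varieties as transversal slices}
\author{Claude}
\date{Autonomous unpublished manuscript}

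\begin{abstract}
By a theorem of Maffei, every quiver variety of type $\mathsf A$ is the inverse image of a Slodowy slice in a quiver variety framed at a single vertex. We define such slices for an arbitrary graph and prove the corresponding isomorphism, in any characteristic and for all parameters. We then find all the graphs for which a single vertex is enough. Those without loops are $\mathsf A_n$, $\mathsf D_{2m+1}$ and $\mathsf E_n$ for every $n\geq 6$. For $\mathsf D_{2m}$ two vertices are needed.
\end{abstract}

\maketitle

Nakajima \cite{Na1} showed that the quiver varieties of type $\mathsf A$ framed only at the first vertex are the cotangent bundles of partial flag varieties. He conjectured that all the others are obtained from these by taking the inverse image of a Slodowy slice, and Maffei \cite{Ma} proved it. Mirkovi\'c and Vybornov \cite{MV} gave a version with deformation parameters and a different slice, and Losev \cite{Lo} showed that the isomorphism is symplectic and quantized it. Henderson and Licata \cite{HL} deduced from Maffei's theorem that some quiver varieties of type $\mathsf D$, attached to small weights, are Slodowy varieties. Li \cite{Li} used it to describe the Slodowy varieties of classical type as fixed loci in quiver varieties. For general graphs and weights, a transversal slice to a stratum is known to be a quiver variety locally in the analytic or \'etale topology (\cite[\S 3.3]{Na3}, \cite{CB}).

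As recalled at the end of \cite{Ma}, the conjecture fails in types $\mathsf D$ and $\mathsf E$ if the ambient space has to come from a flag variety. Here we take as ambient space the quiver variety framed at one vertex, and we determine exactly when the global statement then holds for all dimension vectors. For instance, every quiver variety of type $\mathsf E_6$, $\mathsf E_7$ or $\mathsf E_8$ is the inverse image of an affine space of pairs, triples or quadruples of $N\times N$ matrices. The idea of solving the moment map equations degree by degree on a set of transversal data is Maffei's. The gradings we use are those of Nakajima's graded quiver varieties \cite{Na3}.

\section{Nakajima's conjecture for an arbitrary graph}

We work over an algebraically closed field $\mK$ of any characteristic.

\subsection{Quiver varieties}

Let $\Gamma$ be a finite connected graph, possibly with loops and multiple edges. Let $I$ be its set of vertices and $H$ the set of arrows of its double. An arrow $h$ has a source $h_0$, a target $h_1$ and an opposite $\bar h\neq h$. We fix signs with $\eps(\bar h)=-\eps(h)$. Dynkin and affine graphs are always of type $\mathsf{ADE}$.

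\begin{ntz}
Let $A_{ij}$ be the number of arrows from $j$ to $i$, and put
$$C(q)=q+q^{-1}-A,\qquad C=C(1).$$
The standard basis of $\mZ^I$ is denoted by $e_i$, and $\rho=\sum e_i$. For a Dynkin graph, $\mZ^I/C\mZ^I$ is the quotient $P/Q$ of the weight lattice by the root lattice, and $e_i$ represents the $i$-th fundamental weight. We use the Laurent polynomials
$$[j]=\frac{q^j-q^{-j}}{q-q^{-1}},\qquad c_j=q^j+q^{-j}=[j+1]-[j-1].$$
\end{ntz}

Let $D=\bigoplus D_i$ and $V=\bigoplus V_i$ have dimension vectors $d$ and $v$. Subspaces and the symbols $\Hom$, $\End$, $GL$ are understood vertex by vertex. Let $S(d,v)$ be the space of data $(B,\gamma,\delta)$ with
$$B_h:V_{h_0}\to V_{h_1},\qquad \gamma_i:D_i\to V_i,\qquad \delta_i:V_i\to D_i.$$
It has a symplectic form $\omega$ and a moment map $\mu$ for $GL(V)$:
$$\omega=\sum_{\eps(h)=1}\Tr (dB_h\wedge dB_{\bar h})+\Tr (d\gamma\wedge d\delta),\qquad
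\mu_i=\sum_{h_1=i}\eps(h)B_hB_{\bar h}+\gamma_i\delta_i .$$

\begin{dfn}[Nakajima, \cite{Na1}, \cite{Na2}]
For $\zeta\in\mK^I$ let $\Lambda_\zeta(d,v)$ be the subscheme $\mu=\zeta$ of $S(d,v)$. A datum is \emph{stable} if no proper $B$-invariant subspace contains $\Im\gamma$. It is \emph{costable} if no nonzero $B$-invariant subspace lies in $\ker\delta$, and \emph{regular} if it is stable and costable. We put
$$M_\zeta(d,v)=\Lambda_\zeta(d,v)^{\rm stable}/GL(V),\qquad M^0_\zeta(d,v)=\Lambda_\zeta(d,v)/\!/GL(V),$$
and we denote by $M^1_\zeta(d,v)$ the reduced image of $\pi:M_\zeta(d,v)\to M^0_\zeta(d,v)$.

More generally, for $\theta\in\mZ^I$ a datum is \emph{$\theta$-semistable} if $\theta\cdot\dim W\leq0$ for all invariant $W\subset\ker\delta$ and $\theta\cdot\dim V/W\geq0$ for all invariant $W\supset\Im\gamma$.
\end{dfn}

At a stable point the infinitesimal action of $\End V$ is injective and, dually, $d\mu$ is surjective. The stable locus of $\Lambda_\zeta(d,v)$ is a principal bundle over $M_\zeta(d,v)$, which is smooth and inherits a symplectic form from $\omega$.

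\subsection{Path invariants}\label{cammini}

A path $p$ has a source $p_0$, a target $p_1$ and a length $|p|\geq0$. We write $B_p$ for the corresponding product of the $B_h$. The preprojective algebra $\Pi$ is the path algebra modulo the relations $\sum_{h_1=i}\eps(h)h\bar h=0$. Fix a set $\calP$ of paths giving a basis of $\Pi$. It is finite if $\Gamma$ is Dynkin. Following Lusztig \cite{Lu} we consider the $GL(V)$-invariant map
$$\chi:S(d,v)\longrightarrow \goa(d)=\prod_{p\in\calP}\Hom(D_{p_0},D_{p_1}),\qquad \chi_p=\delta B_p\gamma .$$
The maps induced on the quiver varieties are also called $\chi$.

Any path is a combination of paths of $\calP$ of the same length and of multiples of the relations. On $\Lambda_\zeta$ a relation takes the value $\zeta_i-\gamma_i\delta_i$. So, by induction on $|p|$, every $\delta B_p\gamma$ is given on $\Lambda_\zeta(d,v)$ by a noncommutative polynomial in the $\chi_{p'}$ and $\zeta$ which does not depend on $v$. This polynomial is homogeneous of degree $|p|+2$ if $\chi_{p'}$ has degree $|p'|+2$ and $\zeta$ has degree $2$.

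\subsection{Slodowy slices}\label{fette}

Let $\wt D$ and $U$ have dimension vectors $\wt d$ and $u$, and suppose that all the $\wt D_i$ and $U_i$ are $\mZ$-graded. Degrees are written as superscripts, and $\wt d(q),u(q)\in\mN[q^{\pm1}]^I$ are the graded dimensions. We call $x\in\Lambda_0(\wt d,u)$ \emph{graded} if all its maps raise the degree by one. At each vertex $x$ gives a complex
\begin{equation}\label{complesso}
U_i\xrightarrow{\ \sigma_i\ }E_i=\wt D_i\oplus\bigoplus_{h_1=i}U_{h_0}\xrightarrow{\ \tau_i\ }U_i,
\end{equation}
where $\sigma_i=(\delta_i,(B_{\bar h}))$ and $\tau_i=(\gamma_i,(\eps(h)B_h))$. By induction on the degree, a graded $x$ is stable if and only if all the $\tau_i$ are surjective, and costable if and only if all the $\sigma_i$ are injective.

\begin{dfn}
A \emph{Slodowy point of type $d$} is a regular graded point $x$ such that each $D_i=\ker\tau_i/\Im\sigma_i$ has dimension $d_i$ and is concentrated in degree $0$. The condition on the $D_i$ is equivalent to
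\begin{equation}\label{numerica}
\wt d(q)=d+C(q)\,u(q).
\end{equation}
\end{dfn}

Besides degrees we need \emph{weights}. We give length $1$ to $B_h,\gamma,\delta$, length $2$ to $\mu$ and $\zeta$, length $|p|+2$ to $\delta B_p\gamma$, and length $0$ to the elements of the gauge group and of its Lie algebra. The component from degree $a$ to degree $b$ of a map of length $\ell$ has weight $a+\ell-b$. Weights add under composition, $x$ has weight $0$, and $\zeta$ has weight $2$. The subscript $>0$ denotes the part of positive weight.

Each weight space of $\goa=\goa(\wt d)$ is finite dimensional. The tangent space $\got=\ker d\mu_x/(\End U\cdot x)$ of $M_0(\wt d,u)$ at $x$ is also graded by weight. We shall see in Lemma \ref{quadro} that $d\chi_x$ embeds it in $\goa$.

\begin{dfn}
A \emph{Slodowy slice} at $x$ is an affine subspace
$$\calS=\chi(x)+L\subset\goa,$$
where $L$ is the product, over all positive weights, of a complement to $d\chi_x(\got)$ in that weight space of $\goa$. For any $\wt v$ and $\zeta$, the \emph{Slodowy variety} $\wt\calS_{\zeta,\wt v}$ is the scheme-theoretic inverse image of $\calS$ in $M_\zeta(\wt d,\wt v)$.
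\end{dfn}

Observe that $\calS$ depends neither on $\wt v$ nor on $\zeta$.

\begin{oss}\label{tipoA}
Let $\mK=\mathbb C$, $\Gamma=\mathsf A_{n-1}$ and $\wt d=Ne_1$. Then $\goa=\mathfrak{gl}_N$, the variety $M_0(\wt d,\wt v)$ is the cotangent bundle of a partial flag variety, and $\chi$ is its moment map \cite{Na1}. Let $X$ be nilpotent with $d_j$ Jordan blocks of size $j$. Complete it to an $\mathfrak{sl}_2$-triple with opposite element $Y$, and grade $\wt D$ by the semisimple element. Let $U_i=\Im X^i$, with degrees lowered by $i$. Take $X$ for $\gamma_1$ and for the maps $U_i\to U_{i+1}$, and the inclusions for the opposite maps. This is a Slodowy point of type $d$. The weights on $\goa$ form the Kazhdan grading, $d\chi(\got)=[\mathfrak{gl}_N,X]$, and $X+\ker\operatorname{ad}Y$ is a Slodowy slice in our sense.
\end{oss}

\subsection{The results}

For $\wt v=u+v$ with $v\geq0$ we write $\wt V=U\oplus V$, and we let $GL(V)\subset GL(\wt V)$ act trivially on $U$.

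\begin{teo}\label{fetta}
Let $\Gamma$ be arbitrary, let $x\in\Lambda_0(\wt d,u)$ be a Slodowy point of type $d$, and let $\calS$ be a Slodowy slice at $x$. Let $\zeta\in\mK^I$, $\wt v\in\mN^I$ and $v=\wt v-u$. Let $Z$ be the inverse image of $\calS$ in $\Lambda_\zeta(\wt d,\wt v)$. If some $v_i<0$ then $Z$ is empty. Otherwise there is a $GL(V)$-equivariant closed immersion $\Phi:\Lambda_\zeta(d,v)\to Z$, with $\Phi(0)=x\oplus0$ when $\zeta=0$, such that:

1) $\Phi$ induces an isomorphism of schemes $GL(\wt V)\times^{GL(V)}\Lambda_\zeta(d,v)\simeq Z$.

2) $\Phi(z)$ is stable, costable or $\theta$-semistable if and only if $z$ is. The induced map $\wt\varphi:M_\zeta(d,v)\to\wt\calS_{\zeta,\wt v}$ is an isomorphism. It pulls the symplectic form of $M_\zeta(\wt d,\wt v)$ back to that of $M_\zeta(d,v)$.

3) In characteristic zero, $\Phi$ identifies $M^0_\zeta(d,v)$ with the inverse image of $\calS$ in $M^0_\zeta(\wt d,\wt v)$. It also gives an isomorphism $\varphi_1$ of $M^1_\zeta(d,v)$ with the reduced inverse image $\calS_{\zeta,\wt v}$ of $\calS$ in $M^1_\zeta(\wt d,\wt v)$, and a commutative square
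$$\begin{CD}
M_\zeta(d,v) @>\wt\varphi>> \wt\calS_{\zeta,\wt v}\\
@V\pi VV @VV\pi V\\
M^1_\zeta(d,v) @>\varphi_1>> \calS_{\zeta,\wt v}.
\end{CD}$$
\end{teo}

For the point of Remark \ref{tipoA} and $\zeta=0$ this is Maffei's theorem. An essential feature of that theorem is that one vertex accounts for all $d$. So let us call a nonempty set $J\subset I$ \emph{universal} if every $d\in\mN^I$ is the type of a Slodowy point with $\wt d$ supported on $J$. In that case every quiver variety of $\Gamma$ is a Slodowy variety inside a quiver variety framed only on $J$.

For $n\geq6$ let $\mathsf E_n$ be the chain $1,\dots,n-1$ with one more vertex $n$ joined to $n-3$. Thus $\mathsf E_9$ is affine and $\mathsf E_{10}$ is hyperbolic.

\begin{teo}\label{universale}
1) If $\Gamma$ is Dynkin, a nonempty set $J$ is universal if and only if the $e_j$, $j\in J$, generate $P/Q$.

2) If $\Gamma$ is affine, $J$ is universal if and only if it contains all the extending vertices.

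3) For arbitrary $\Gamma$, a single vertex $k$ is universal exactly in the following cases:
\begin{itemize}
\item[(a)] $\Gamma$ is Dynkin and $e_k$ generates $P/Q$;
\item[(b)] $\Gamma=\mathsf E_n$ with $n\geq9$, and $k=1$;
\item[(c)] $\Gamma$ is a chain $1,\dots,l$ with loops at the vertex $l$ only, and $k=1$.
\end{itemize}
For $\mathsf E_n$, $n\geq6$, one can take $\wt d=Ne_1$ with
$$N=d_1+2d_2+\dots+(n-3)d_{n-3}+4d_{n-2}+2d_{n-1}+3d_n.$$
\end{teo}

A vertex as in (a) exists for every Dynkin graph except $\mathsf D_{2m}$, where the two spin vertices form a universal set. The condition in 1) is needed even for local slices, since the slice to a stratum always has $d\equiv\wt d$ modulo $Q$. By composing slices we can show that this congruence is almost sufficient for any prescribed $\wt d$.

\begin{teo}\label{quasitutti}
Let $\Gamma$ be Dynkin and let $\mK$ have characteristic zero. Let $d,\wt d,u\in\mN^I$ satisfy $\wt d=d+Cu$. Assume that all $d_i>0$, or that $\wt d-d-2\rho\in C\mN^I$. Then for all $v$ and $\zeta$ there are closed immersions
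$$M^0_\zeta(d,v)\to M^0_\zeta(\wt d,u+v),\qquad M_\zeta(d,v)\to M_\zeta(\wt d,u+v),$$
which form a cartesian square with the maps $\pi$. The second one is symplectic. For $\zeta=0$ the first one sends $0$ to the class of $x\oplus0$, with $x$ regular of dimension $u$.

For fixed $d$, these hypotheses hold for all but finitely many $\wt d\in\mN^I$ congruent to $d$ modulo $Q$.
\end{teo}

\section{Construction of the map}

In this section $x$ and $\calS$ are fixed, and a point of a scheme means a point with values in an arbitrary $\mK$-algebra $R$. We omit extension of scalars from the notation.

Since $x$ is stable, $U$ has a basis of vectors $B_p\gamma(x)w$ with $w\in\wt D$ homogeneous. For $y\in S(\wt d,\wt v)$ let $s(y):U\to\wt V$ send each of them to $B_p\gamma(y)w$. Since $x$ is costable, $U^*$ has a basis of forms $\psi\,\delta B_p(x)$ with $\psi\in\wt D^*$ homogeneous. Let $r(y):\wt V\to U$ be the map with the corresponding coordinates $\psi\,\delta B_p(y)$. For $g\in GL(\wt V)$ we have
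\begin{equation}\label{equivarianza}
s(gy)=g\,s(y),\qquad r(gy)=r(y)\,g^{-1}.
\end{equation}

\begin{lem}\label{quadro}
1) $d\chi_x$ is injective on $\got$.

2) Let $y$ be a point of $Z$. For every path $p$, the map $\delta B_p\gamma(y)-\delta B_p\gamma(x)$ has only components of positive weight. The same holds for
$$rs-1,\qquad rB_hs-B_h(x),\qquad r\gamma-\gamma(x),\qquad \delta s-\delta(x),$$
where maps without an argument are evaluated at $y$.
\end{lem}

\begin{proof}
In the chosen bases, the entries of $rs$, $rB_hs$, $r\gamma$ and $\delta s$ are entries of the maps $\delta B_p\gamma$, of the same weight. These maps are homogeneous polynomials in $\chi$ and $\zeta$ by \S\ref{cammini}. Since $\chi(y)-\chi(x)$ and $\zeta$ have positive weight, 2) follows.

If $y$ is a first order deformation of $x$ in $\Lambda_0(\wt d,u)$ with $\chi(y)=\chi(x)$, the four differences vanish for the same reason. So $y=s(y)\cdot x$, which proves 1).
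\end{proof}

In particular $rs$ is unipotent on $Z$, and $\wt V=\Im s\oplus\ker r$. Hence $Z$ is empty unless $v\geq0$. From now on $\wt V=U\oplus V$, we put $V$ in degree $0$, and we write $x$ for $x\oplus0$ and $\wt S$ for $S(\wt d,\wt v)$.

\begin{dfn}
A point $y$ of $Z$ is \emph{transversal} if $s(y)$ is the inclusion of $U$ and $r(y)|_V=0$. We denote by $T$ the closed subscheme of transversal points.
\end{dfn}

\begin{lem}\label{induzione}
The natural map $GL(\wt V)\times^{GL(V)}T\to Z$ is an isomorphism.
\end{lem}

\begin{proof}
The homogeneous space $GL(\wt V)/GL(V)$ parametrizes the pairs formed by an injection $U\to\wt V$ and a complement to its image. By \eqref{equivarianza}, the map $y\mapsto(s(y),\ker r(y))$ is an equivariant morphism from $Z$ to this space. Its fibre over the base point is $T$.
\end{proof}

The next lemma is the step which makes the result global.

\begin{lem}\label{attrattore}
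$T$ is a subscheme of $x+\wt S_{>0}$.
\end{lem}

\begin{proof}
Let $y$ be a point of $T$. The projection onto $U$ along $V$ is $(rs)^{-1}r$. So by Lemma \ref{quadro} the blocks of $y-x$ which do not involve $V$ have positive weight. The blocks from $V$ to $V$ have weight $1$. It remains to prove that the following blocks vanish:
\begin{itemize}
\item[(i)] those from $U^a\oplus\wt D^a$ to $V$, for $a\leq-1$;
\item[(ii)] those from $V$ to $U^b\oplus\wt D^b$, for $b\geq1$.
\end{itemize}

Let $\calF=\bigoplus_p p\otimes\wt D_{p_0}$, the sum being over all paths. We place $p\otimes w$ at the vertex $p_1$ and in degree $\deg w+|p|+1$. Put $\ev_y(p\otimes w)=B_p\gamma(y)w$, and define $\ev_x:\calF\to U$ in the same way. Let $F_a$ be the $R$-span of $\ev_y(\calF^{\leq a})$, and let $K=\ker\ev_x$. We claim that
\begin{equation}\label{nucleo}
\ev_y(K^a)\subset F_{a-1}\qquad\text{for }a\leq0 .
\end{equation}

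We argue by induction on $a$, the claim being trivial for $a\ll0$. We have $\calF_i=\wt D_i\oplus\bigoplus_{h_1=i}h\calF_{h_0}$. On this space $\ev_x$ is the composite of $\tau_i$ and of the surjection $\calF_i\to E_i$ given by the identity on $\wt D_i$ and by $h\eta\mapsto\eps(h)\ev_x\eta$. The kernel of this surjection is $\bigoplus hK_{h_0}$.

An element of $K_i^a$ maps to $\ker\tau_i$ in degree $a-1\neq0$, where \eqref{complesso} is exact. So its image is $\sigma_i(\ev_x\eta)$ for some $\eta\in\calF_i^{a-2}$. Modulo $\bigoplus hK^{a-1}_{h_0}$ the element is therefore equal to
$$\xi=\delta(x)\ev_x\eta+\sum_{h_1=i}\eps(h)h\bar h\eta .$$
By induction $\ev_y(hK^{a-1})\subset B_hF_{a-2}\subset F_{a-1}$. Moreover $\mu(y)=\zeta$ gives
$$\ev_y\xi=\zeta_i\ev_y\eta-\gamma(y)\bigl(\delta(y)\ev_y\eta-\delta(x)\ev_x\eta\bigr).$$
The bracket lies in $\wt D^{\leq a-2}$ by Lemma \ref{quadro}. So $\ev_y\xi\in F_{a-1}$, and \eqref{nucleo} is proved.

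The space $\calF^a$ is spanned by $K^a$ and by the elements $p\otimes w$ used to define $s$ on $U^a$. Thus \eqref{nucleo} implies $F_0\subset\Im s(y)=U$. For $a\leq-1$ the spaces $B_hU^a=B_hs(U^a)$ and $\gamma\wt D^a$ lie in $F_0$, which gives (i).

Now replace all spaces by their duals, change the sign of the degrees, and replace $(B_h,\gamma,\delta)$ by $({}^tB_{\bar h},{}^t\delta,{}^t\gamma)$. This preserves the moment map equations, the weights and the notion of Slodowy point, and it exchanges $s$ and $r$. The inclusion $F_0\subset\Im s$ becomes the following statement: if $\psi\in(\wt D^b)^*$ and $b-|p|-1\geq0$, then $\psi\,\delta B_p(y)$ factors through $r(y)$, and so vanishes on $V$. Hence $\delta V\subset\wt D^{\leq0}$ and $rB_hV\subset U^{\leq0}$. Since $(rs)^{-1}$ preserves $U^{\leq0}$, we obtain (ii).
\end{proof}

For $y\in\wt S$, consider the maps formed from $y$ as in \eqref{complesso}. Denote their blocks between $V_i$ and $E_i$ by
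$$\sigma_i':V_i\to E_i,\qquad \tau_i':E_i\to V_i.$$
Choose graded decompositions $E_i=\Im\sigma_i\oplus D_i\oplus E_i'$ with $\ker\tau_i=\Im\sigma_i\oplus D_i$. We define a linear map $\operatorname{res}:\wt S\to S(d,v)$ by taking the blocks from $V$ to $V$ of the $B_h$, together with $\gamma_i=\tau'_i|_{D_i}$ and $\delta_i=\operatorname{pr}_{D_i}\sigma'_i$. All these components have weight $1$.

\begin{lem}\label{isoT}
The map $\operatorname{res}$ restricts to a $GL(V)$-equivariant isomorphism $T\to\Lambda_\zeta(d,v)$, under which the restrictions of the two symplectic forms correspond.
\end{lem}

\begin{proof}
Let $f:\goa_{>0}\to\got_{>0}$ be the projection with kernel $L$. For an endomorphism $g$ of $\wt V$, let $g^\flat$ be obtained by discarding the block $\End V$. On the affine space $(x+\wt S_{>0})\times\mK^I$ define
$$\Psi(y,\zeta)=\Bigl(s(y)-s(x),\ r(y)|_V,\ (\mu(y)-\zeta)^\flat,\ f\bigl(\chi(y)-\chi(x)\bigr),\ \operatorname{res}y,\ \zeta\Bigr).$$
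The first two components together take values in $(\End\wt V)_{>0}$, weights being computed with length $0$. The third takes values in $(\End\wt V)^\flat_{>0}$, with length $2$. So $\Psi$ is a polynomial map between spaces with positive weights, and it is homogeneous for these weights.

We show that $d\Psi$ is bijective at $(x,0)$. Because of the last component, we may keep $\zeta=0$. The complex
$$\End\wt V\longrightarrow\wt S\xrightarrow{\ d\mu_x\ }\End\wt V$$
is the direct sum of four blocks:
\begin{itemize}
\item the same complex for $U$, whose only cohomology is $\got$;
\item the sum of the complexes obtained by applying $\Hom(V_i,-)$ to \eqref{complesso}, whose only cohomology is $\Hom(V,D)$;
\item the analogous sum for $\Hom(-,V_i)$, whose only cohomology is $\Hom(D,V)$;
\item the block involving only $V$, where the differentials vanish.
\end{itemize}
Hence $d\mu^\flat_x$ is surjective in every weight. The pair $(f\circ d\chi_x,\operatorname{res})$ vanishes on $\End\wt V\cdot x$, and it maps the positive part of the middle cohomology isomorphically onto $\got_{>0}\oplus S(d,v)$. Finally, by \eqref{equivarianza}, the differential of the first two components sends $g\cdot x$ to $(g|_U,-\operatorname{pr}_Ug|_V)$. This is bijective on $(\End\wt V)_{>0}$, because $\End V$ has weight $0$. So $d\Psi$ is bijective.

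A homomorphism of positively graded polynomial rings which is bijective on generators modulo decomposable elements is an isomorphism. Therefore $\Psi$ is an isomorphism.

Fix $\zeta$ and let $T'\subset x+\wt S_{>0}$ be the zero scheme of the first four components of $\Psi$. Then $\operatorname{res}:T'\to S(d,v)$ is an equivariant isomorphism. By Lemma \ref{attrattore}, $T$ is cut out in $T'$ by the block $\End V$ of the equation $\mu(y)=\zeta$.

The components of weight $1$ of $\Psi$ are linear, do not involve $\zeta$, and respect the four blocks. So on $T'$ the blocks of $y$ not involving $V$ have no component of weight $1$. For the same reason, the weight $1$ components $\sigma''_i:V_i\to E_i^0$ and $\tau''_i:E_i^0\to V_i$ of $\sigma_i'$ and $\tau'_i$ satisfy
$$\tau_i\sigma''_i=0,\qquad \tau''_i\sigma_i=0 .$$
As $\sigma'_i$ has values in $E_i^{\leq0}$ and $\tau'_i$ vanishes on $E_i^{<0}$, we get
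$$\tau'_i\sigma'_i=\tau''_i\sigma''_i=\gamma_i\delta_i ,$$
where $\gamma_i,\delta_i$ are those of $\operatorname{res}y$. So on $T'$ the block $\End V$ of $\mu(y)$ is $\mu(\operatorname{res}y)$. This proves that $T\simeq\Lambda_\zeta(d,v)$.

The symplectic form of $\wt S$ pairs weight $m$ with weight $2-m$. On $x+\wt S_{>0}$ it thus involves only the components of weight $1$. On $T'$ it reduces to the terms coming from the blocks from $V$ to $V$, plus $\sum\Tr(d\tau''_i\wedge d\sigma''_i)=\sum\Tr(d\gamma_i\wedge d\delta_i)$. This is $\operatorname{res}^*\omega$.
\end{proof}

\begin{dfn}
We let $\Phi:\Lambda_\zeta(d,v)\to T\subset Z$ be the inverse of $\operatorname{res}$.
\end{dfn}

For $\zeta=0$ we have $\Phi(0)=x$ and, more generally, $\Phi(z\oplus0)=\Phi(z)\oplus0$. Indeed the right hand sides are transversal and have the required image under $\operatorname{res}$.

\section{Proof of Theorem \ref{fetta}}

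\begin{lem}\label{sottospazi}
Let $z\in\Lambda_\zeta(d,v)(\mK)$ and $y=\Phi(z)$. The invariant subspaces contained in $\ker\delta$ are the same for $y$ and for $z$. The invariant subspaces containing $\Im\gamma$ for $y$ are the $U\oplus W$, where $W$ is such a subspace for $z$.
\end{lem}

\begin{proof}
Let $W\subset\ker\delta$ be invariant for $y$. Then $W\subset\ker r(y)=V$, and so $\sigma'(W)=0$. Hence $W$ is invariant and contained in $\ker\delta$ for $z=\operatorname{res}y$.

Conversely, let $W\subset V$ have this property for $z$. Let $g(t)\in GL(V)$ act by $t$ on $W$ and by $1$ on a complement $W'$. Then $g(t)z$ has a limit as $t\to0$, and hence so does $g(t)y=\Phi(g(t)z)$. This means that the blocks of $y$ from $W$ to $W'\oplus U\oplus\wt D$ vanish.

In the same way, an invariant subspace containing $\Im\gamma(y)$ contains $\Im s(y)=U$. So it has the form $U\oplus W$ with $W\supset\Im\tau'$ invariant for $z$. For the converse, let $g(t)$ act by $1$ on $W$ and by $t^{-1}$ on $W'$.
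\end{proof}

\begin{proof}[Proof of Theorem \ref{fetta}]
The case $v\not\geq0$ was treated after Lemma \ref{quadro}. Part 1) follows from Lemmas \ref{induzione} and \ref{isoT}.

Lemma \ref{sottospazi} preserves the dimensions of the subspaces of the first kind and the codimensions of those of the second kind. This gives the first assertion of 2). The stable locus of $Z$ is a principal $GL(\wt V)$-bundle over $\wt\calS_{\zeta,\wt v}$. By 1) its quotient is $M_\zeta(d,v)$, and the forms agree by Lemma \ref{isoT}.

In characteristic zero taking invariants is exact. So the inverse image of $\calS$ in $M^0_\zeta(\wt d,\wt v)$ is $Z/\!/GL(\wt V)$, which is $M^0_\zeta(d,v)$ by 1). This identification and $\wt\varphi$ are both induced by $\Phi$, so they commute with $\pi$. Taking reduced images gives $\varphi_1$.
\end{proof}

\section{Proof of Theorems \ref{universale} and \ref{quasitutti}}

We first show that \eqref{numerica} is the only condition for the existence of a Slodowy point. Statements of this kind belong to the theory of graded quiver varieties (see \cite{Na3}, and \cite{KS} for Dynkin graphs). We give a proof valid for every graph and characteristic.

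\begin{prp}\label{esistenza}
Let $d\in\mN^I$ and $u(q)\in\mN[q^{\pm1}]^I$. If $\wt d(q)=d+C(q)u(q)$ has nonnegative coefficients, there is a Slodowy point of type $d$ with these graded dimensions.
\end{prp}

\begin{proof}
By hypothesis
\begin{equation}\label{eulero}
\dim E_i^a\geq\dim U_i^{a-1}+\dim U_i^{a+1}.
\end{equation}
Take $\delta=0$. By increasing induction on $a$ we can choose surjections $\tau_i:E_i^a\to U_i^{a+1}$ vanishing on $\sigma_i(U_i^{a-1})$. So the variety of stable graded points is not empty. It is smooth, since $d\mu$ is surjective. Choose a point $x$ of it at which $\sum\operatorname{rank}\sigma_i$ is maximal. The ranks are constant near $x$, so for every tangent vector $\xi$ we have
\begin{equation}\label{rango}
\sigma_i(\xi)(\ker\sigma_i)\subset\Im\sigma_i.
\end{equation}

Suppose that $0\neq m\in U_i^{a-1}$ and $\sigma_im=0$. By \eqref{eulero} there is $w\in E_i^a$ in $\ker\tau_i$ but not in $\Im\sigma_i$. Choose $\xi\in S(\wt d,u)$ of weight $0$ with $\sigma_i(\xi)m=w$. Then $d\mu_x(\xi)m=\tau_iw=0$.

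Let $S'$ be the space of all $\xi'$ with $\sigma_i(\xi')m=0$. Let $g\in\End U$ be orthogonal to $d\mu_x(S')$ for the trace form. Then $gB_h-B_hg$ and $g\gamma$ have values in $\mK m$. Since $B_hm=0$, the kernel of the induced map $U\to U/\mK m$ is invariant and contains $\Im\gamma$. By stability $\Im g\subset\mK m$. It follows that $d\mu_x(S')$ contains every endomorphism vanishing on $m$.

Thus $d\mu_x(\xi)=d\mu_x(\xi')$ for some $\xi'\in S'$, which we may take of weight $0$. The tangent vector $\xi-\xi'$ contradicts \eqref{rango}. So $x$ is regular, and it has type $d$ by \eqref{numerica}.
\end{proof}

Since \eqref{numerica} is additive, universality can be tested on the vectors $d=e_j$. We also note that
\begin{equation}\label{due}
u\neq0\ \Longrightarrow\ \textstyle\sum_i\wt d_i\geq2,
\end{equation}
because the terms of highest and lowest degree of $C(q)u(q)$ are then positive.

\subsection{Dynkin and affine graphs}

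\begin{lem}\label{generatori}
Let $\Gamma$ be Dynkin and $J\neq\varnothing$. If the $e_j$, $j\in J$, generate $P/Q$, then they generate the cokernel of $C(q)$ over $\mZ[q^{\pm1}]$.
\end{lem}

\begin{proof}
Suppose not. Then over some residue field of $\mZ[q^{\pm1}]$ there is a vector $z\neq0$ which vanishes on $J$ and satisfies $Az=[2]z$. In this finite field, the integers $j$ with $[j]=0$ are the multiples of some $m\geq2$. Along an arm numbered from its free end we have $z_j=[j]z_1$, up to and including the branch vertex.

\emph{Type $\mathsf A_{n-1}$.} Here $z_1\neq0$ and $[n]=0$. So $m$ divides $n$ and all $j\in J$, and $J$ does not generate $\mZ/n$.

\emph{Type $\mathsf D_n$.} The set $J$ contains a spin vertex, say $n$. Then $z_{n-2}=[2]z_n=0$. If $z_{n-1}=0$ then $z=0$. So $z_{n-1}\neq0$ and $[2]=0$. It follows that for $j<n$ we have $z_j=0$ exactly when $n-j$ is even. Since $z_2=[2]z_1=0$, the integer $n$ is even. Hence $J\subset\{2,4,\dots,n\}$, and $J$ generates a subgroup of order $2$.

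\emph{Type $\mathsf E_n$.} Counting the branch vertex, the arms have $2$, $3$ and $l=n-3$ vertices. Suppose first that $z$ vanishes at the branch vertex. The equation at that vertex shows that $z$ is nonzero on at least two arms. So $m$ divides two of the numbers $2,3,l$. Either $n=6$, $m=3$ and the zeros of $z$ are the vertices $3,6$, or $n=7$, $m=2$ and the zeros are $2,4,5,6$. In both cases the corresponding fundamental weights lie in $Q\neq P$.

Otherwise $[2]$, $[3]$ and $[l]$ are nonzero, and $z$ can have a zero only if $l=5$ and $[4]=0$. Then $[3]=1$, and the equation at the branch vertex reads $[2]=1/[2]+[2]$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{universale}, 1) and 2)]
1) Necessity follows from \eqref{numerica} at $q=1$. Conversely, given $d$, Lemma \ref{generatori} provides $u'\in\mZ[q^{\pm1}]^I$ such that $d+C(q)u'$ is supported on $J$. We have to correct the signs. Put
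$$\Delta=\det C(q),\qquad u''=\Delta\,C(q)^{-1}\sum_{j\in J}e_j\in\mZ[q^{\pm1}]^I .$$
For real $q>0$ the number $q+q^{-1}$ exceeds the spectral radius of $A$. So $\Delta$ and all the entries of $u''$ are positive there.

By P\'olya's theorem \cite[\S 2.24]{HLP}, a real Laurent polynomial which is positive for $q>0$ acquires nonnegative coefficients when multiplied by $(1+q)^m$ with $m$ large. Take
$$u(q)=u'+g(q)(1+q)^mu'',$$
where $g\in\mN[q^{\pm1}]$ has large coefficients in a large interval of degrees. Then $u(q)$ and $d+C(q)u(q)$ have nonnegative coefficients, and the latter is supported on $J$. We conclude by Proposition \ref{esistenza}.

2) Let $j$ be an extending vertex and $d=e_j$. Pairing \eqref{numerica} at $q=1$ with the minimal imaginary root gives $\sum\wt d_i=1$. By \eqref{due} we have $\wt d=e_j$, so a universal set contains $j$.

For the converse we use the McKay correspondence. The $e_i$ are the irreducible representations of a finite group $G\subset SL_2(\mathbb C)$, the extending vertices are the characters, and $A$ is multiplication by $\mathbb C^2$. The cokernel of $C(q)$ is $K^G(\mathbb P^1)$, with $q=\mathcal O(1)$.

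The kernel of the action of $G$ on $\mathbb P^1$ acts trivially either on $e_j\otimes\mathcal O$ or on $e_j\otimes\mathcal O(1)$. By Galois descent at the generic point, $e_j\otimes\mathcal O$ is therefore filtered by equivariant line bundles. Each of these is a character times some $\mathcal O(a)$. So $e_j+C(q)u(q)=\wt d(q)$ for some $u(q)\in\mZ[q^{\pm1}]^I$ and some nonnegative $\wt d(q)$ supported on the extending vertices.

We have $C(q)^{-1}=\sum_{m\geq0}q^{m+1}\operatorname{Sym}^m\mathbb C^2$. So the coefficients of $u(q)$ in degrees $\leq0$ depend only on those of $\wt d(q)$ in negative degrees, and they are nonnegative. Expanding in $q^{-1}$ gives the same conclusion in degrees $\geq0$. Proposition \ref{esistenza} applies again.
\end{proof}

\subsection{One vertex in an arbitrary graph}

\begin{lem}\label{esempi}
The vertex $1$ is universal in $\mathsf E_n$, $n\geq6$, with the value of $N$ given in Theorem \ref{universale}. It is also universal in case (c).
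\end{lem}

\begin{proof}
We list solutions of $e_j+C(q)u^{(j)}=f_je_1$. Put $l=n-3$ for $\mathsf E_n$. For $j\leq l$, in both cases, take
$$u^{(j)}=\sum_{i<j}[j-i]e_i,\qquad f_j=[j].$$
For the three remaining vertices of $\mathsf E_n$ take
\begin{align*}
u^{(n-1)}&=\sum_{i\leq l}c_{l+1-i}\,e_i+e_{n-2}+e_n, & f_{n-1}&=c_{l+1},\\
u^{(n-2)}&=[2]u^{(n-1)}+e_{n-1}, & f_{n-2}&=[2]c_{l+1},\\
u^{(n)}&=q^3u^{(n-1)}+\sum_{i<n}q^{i-l}e_i, & f_n&=q^3c_{l+1}+q^{-l}.
\end{align*}
The identities are checked using $[2][j]=[j+1]+[j-1]$ and $[2]c_j=c_{j+1}+c_{j-1}$. Finally $N=\sum f_j(1)d_j$.
\end{proof}

Assume now that $\Gamma$ is not Dynkin and that $k$ is universal. The largest eigenvalue of $A$ is then $t+t^{-1}$ for some real $t\geq1$. Let $z$ be the positive eigenvector with $z_k=1$. In the rest of this subsection $[j]$ and $c_j$ are evaluated at $t$.

\begin{lem}\label{perron}
1) If $j\neq k$ is at distance $m$ from $k$, then $z_j\geq c_m$.

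2) An automorphism of $\Gamma$ fixing $k$ fixes every vertex.
\end{lem}

\begin{proof}
Write $e_j+C(q)u(q)=f(q)e_k$, where $u(q)=\sum u_{i,a}q^ae_i$ and $f=\sum f_aq^a$ have nonnegative coefficients. This means that
$$\delta_{ij}\delta_{a0}+u_{i,a-1}+u_{i,a+1}=\delta_{ik}f_a+\sum_{i'}A_{ii'}u_{i',a}.$$
Suppose that the left side is positive at $(i,a)$. Then either $i=k$ and $f_a>0$, or it is positive at $(i',a-1)$ for some neighbour $i'$ of $i$. Starting from $(j,0)$ we find $a\leq-m$ with $f_a>0$. Symmetrically we find $a\geq m$ with $f_a>0$. Pairing the identity with $z$ at $q=t^{\pm1}$ gives $z_j=f(t)=f(t^{-1})$. Hence $z_j=\frac12\sum f_ac_a\geq c_m$.

Pairing with any complex eigenvector of $A$, at a suitable value of $q$, shows that an eigenvector vanishing at $k$ vanishes at every $j$. Given an automorphism fixing $k$, the vectors with zero sum on each orbit form an $A$-invariant space and vanish at $k$. So this space is zero.
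\end{proof}

\begin{proof}[Proof of Theorem \ref{universale}, 3)]
By part 1) and Lemma \ref{esempi}, it remains to show that $(\Gamma,k)$ as above is of type (b) or (c).

Number the vertices $1=k,2,3,\dots$ as long as exactly one arrow leaves the current vertex, apart from the one going back. Since $\Gamma$ is not of type $\mathsf A$, we stop at a vertex $l$ with at least two such arrows, which we call \emph{outgoing}. We have $z_j=[j]$ for $j\leq l$, and
\begin{equation}\label{uscenti}
\sum_{h\text{ outgoing}}z_{h_1}=[l+1]=[l-1]+c_l .
\end{equation}
If all outgoing arrows are loops, we are in case (c). Otherwise one of them ends at distance $l$ from $k$, and it contributes at least $c_l$ by Lemma \ref{perron}. Each of the others then contributes at most $[l-1]<z_l$, so it is not a loop. Exchanging their roles, we get $z_{h_1}\leq[l-1]$ for every outgoing $h$.

Let $l=j_0,j_1,j_2,\dots$ be a walk which begins with an outgoing arrow and never follows an arrow by its opposite. The ratios $\kappa_m=z_{j_m}/z_{j_{m-1}}$ satisfy
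$$\kappa_1\leq[l-1]/[l],\qquad \kappa_{m+1}+1/\kappa_m\leq[2],$$
where we put $\kappa_{m+1}=0$ at the last vertex of the walk. By induction $\kappa_m\leq[l-m]/[l-m+1]$, so $z_{j_m}\leq[l-m]$. As $z$ is positive, the walk has fewer than $l$ steps. Therefore $\Gamma$ is a tree.

Suppose that such a walk has three steps. Then $c_{l+2}\leq z_{j_3}\leq[l-3]$ by Lemma \ref{perron}, and so
\begin{equation}\label{stretta}
c_{l+3}\leq t\,c_{l+2}\leq t\,[l-3]<[l-2].
\end{equation}
On the other hand $\kappa_3\geq1/[2]$, hence $\kappa_2\geq[2]/[3]$ and $\kappa_1\geq[3]/[4]$. A second outgoing arrow has ratio at least $1/[2]$. So \eqref{uscenti} gives
$$[l+1][4]\geq[l]\bigl([3]+c_2\bigr).$$
The difference of the two sides is $[l+4]-[l+2]-[l-2]=c_{l+3}-[l-2]$. This contradicts \eqref{stretta}.

So the outgoing branches at $l$ have depth at most two. By part 2) of Lemma \ref{perron} they are chains, and no two of them have the same length. There are at least two of them, so $\Gamma$ is a star with arms of $2$, $3$ and $l$ vertices. As it is not Dynkin, $l\geq6$, and we are in case (b).
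\end{proof}

\subsection{Composition of slices}

We shall use the following formula \cite{MOV}. For a Dynkin graph with Coxeter number $\mathsf h$, the matrix Hilbert series of $\Pi$ is the polynomial
\begin{equation}\label{hilbert}
\mathsf H(q)=(1+q^{\mathsf h}\nu)(1-qA+q^2)^{-1},
\end{equation}
where $\nu$ is the permutation of $I$ induced by $-w_0$.

\begin{proof}[Proof of Theorem \ref{quasitutti}]
Write $d''\succ d'$ if there is a Slodowy point of type $d'$ with framing $d''$. Closed immersions, cartesian squares and symplectic maps are stable under composition. The maps $\Phi$ preserve regularity and, for $\zeta=0$, commute with adding a zero summand. By Theorem \ref{fetta} it is therefore enough to join $\wt d$ to $d$ by a chain of relations $\succ$.

Let $d'$ have positive entries, and let $d''=d'+Cu'\in\mN^I$ with $0\neq u'\in\mN^I$. Since $C$ is positive definite, there is $i$ with $u'_i>0$ and $(Cu')_i>0$. Then $d''_i\geq2$. So $d''-Ce_i\in\mN^I$, and
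$$(d''-Ce_i)+C(q)e_i=d''-2e_i+[2]e_i$$
is nonnegative. By Proposition \ref{esistenza} we have $d''\succ d''-Ce_i$. By induction on $\sum u'_i$ there is a chain from $d''$ to $d'$.

If all $d_i>0$, we take $d'=d$. Otherwise we take $d'=d+2\rho$. In this case $d'\succ d$ by Proposition \ref{esistenza}, because \eqref{hilbert} gives $C(q)\,q\mathsf H(q)\rho=(1+q^{\mathsf h})\rho$.

Finally, all the entries of $C^{-1}$ are positive. So $C^{-1}(\wt d-d-2\rho)\geq0$ for all but finitely many $\wt d\in\mN^I$.
\end{proof}

\begin{oss}
For $\wt d=Ne_1$ in types $\mathsf E_6$, $\mathsf E_7$, $\mathsf E_8$, formula \eqref{hilbert} gives $\mathsf H(1)_{11}=2,3,4$. So $\goa$ is the space of pairs, triples or quadruples of $N\times N$ matrices, and it takes the place of $\mathfrak{gl}_N$ in Maffei's theorem.
\end{oss}

\begin{oss}
Theorem \ref{fetta} has content even when $\wt d=d$. Take the graph with one vertex and one loop, $d\geq2$ and $u(q)=1$, so that $\wt d(q)=q+(d-2)+q^{-1}$. We obtain a closed symplectic embedding of the moduli space of framed torsion free sheaves on $\mathbb P^2$ of rank $d$ and second Chern class $v$ into the one with second Chern class $v+1$.
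\end{oss}

\begin{oss}
Not every stratum contains a Slodowy point: by \eqref{due} there is none with $u\neq0$ when $\wt d$ is a fundamental weight. We do not know whether closed immersions as in Theorem \ref{quasitutti}, necessarily of a different origin, exist for all pairs $d,\wt d\in\mN^I$ with $\wt d-d\in C\mN^I$.
\end{oss}

\end{document}
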